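# The complexity of computing with three variables: time is time and space is precision, simultaneously

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial ordinary differential equations (ODEs) are the standard mathematical model of analogue computers. Their time complexity has been identified with the length of the solution. Blanc and Bournez identified space complexity with precision for an algebra of numerically stable ODEs, and asked whether this can be done directly for polynomial ODEs.

We prove that both correspondences hold at once, for polynomial ODEs in three variables on a ball. A one-tape Turing machine using time $T$ and space $S$ is simulated by such an ODE in time $O(TS^3)$, under arbitrary noise of size $2^{-O(S)}$. Conversely, a polynomial ODE is simulated with polynomial time overhead, in space linear in its precision. Three-dimensional polynomial ODEs therefore satisfy the invariance thesis, and further variables bring at most a polynomial gain in time and a constant factor in precision. We also prove that seven variables simulate a one-tape machine with constant slowdown. The main idea is to store the tape in the monodromy of a linear differential equation, which polynomial approximation of the control leaves unchanged.

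## 1 Introduction

Shannon's General Purpose Analog Computer corresponds to the ODEs $x'=X(x)$ with $X$ polynomial [13]. The usual test for a model of computation is the *invariance thesis* of Slot and van Emde Boas [20]. In its strict form, it requires mutual simulations with Turing machines that have polynomial overhead in time and, simultaneously, constant-factor overhead in space.

Several parts of this programme are known. Bournez, Graça and Pouly [7] characterised polynomial time by polynomial ODEs of polynomial length. Polynomial space was characterised over unbounded domains in [6]. Blanc and Bournez [4] related space to precision for an algebra of robust ODEs, and left open a direct treatment of polynomial ODEs. Perturbations and polynomial space are also studied in [1, 3], and polynomial dynamics for $\mathbf{PTIME}$ and $\mathbf{PSPACE}$ in the recent preprint [5]. Chen and Huang [10] make polynomial ODEs bounded with polynomial time overhead, by adding variables.

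A second line of work asks how simple a universal flow can be. Smooth flows in dimension three simulate Turing machines step by step [9, 17], but the constructions use cut-off functions. Analytic ODEs can do so in the plane, on an unbounded domain [14]. Moore [18] conjectured that analytic systems on a compact space cannot simulate Turing machines with reasonable encodings. Cardona, Miranda and Peralta-Salas [8] gave a polynomial counterexample on the sphere $\mathbb S^{17}$, using a time change that slows the computation more and more.

We ask whether a polynomial flow on a compact domain can be *efficient* in dimension three, the first dimension in which the Poincaré–Bendixson theorem allows chaos. Below, *time* is the time variable of the ODE. *Precision $S$* means that the answer survives every perturbation of size $2^{-S}$, applied to the initial point and to the derivative at all times (Definition 1).

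**Theorem 1 (Invariance in dimension three).** *Let $T(n)\ge S(n)\ge n$, where $S(n)$ is computable in time $T(n)^{O(1)}$ and space $O(S(n))$. For a language $L$, the following are equivalent.*

1. *One Turing machine decides $L$ in time $T^{O(1)}$ and space $O(S)$.*
2. *A polynomial ODE in $\mathbb R^3$ decides $L$ in time $T^{O(1)}$ with precision $O(S)$.*
3. *A polynomial ODE in some $\mathbb R^d$ decides $L$ in time $T^{O(1)}$ with precision $O(S)$.*

**Corollary 1.** *For polynomial ODEs in $\mathbb R^3$:*

1. *Polynomial time with polynomial precision is $\mathbf{PTIME}$, and polynomial precision alone is $\mathbf{PSPACE}$. Precision $O(S)$ is $\mathbf{SPACE}(O(S))$ for every space-constructible $S\ge n$.*
2. *There is one ODE for which the following problem is $\mathbf{PTIME}$-hard when $\tau$ is written in unary, and $\mathbf{EXPTIME}$-hard when $\tau$ is written in binary. Given a dyadic initial point whose solution accepts or rejects by time $\tau$, tell which.*

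With a few more variables, the slowdown disappears.

**Theorem 2 (Real time).** *For every Turing machine $M$ with $\ell$ tapes, there are a constant $C$ and a polynomial vector field on $\mathbb R^{4\ell+3}$, leaving a ball invariant, with the following property. If $M$ halts on $w$ in time $T$ and space $S$, then every $2^{-CS}$-trajectory on input $w$ gives the same answer by time $CT$.*

To our knowledge, these are the first polynomial-time simulation by a polynomial vector field in dimension three, and the first constant-slowdown simulation by a polynomial vector field on a compact domain.

The difficulty is that a polynomial approximation of a smooth simulation makes a fixed error at each step, and this error destroys the distant digits of the tape. We approximate something else: a map from phase space to the phase space of a fixed linear ODE in the complex domain. The vector field is obtained by pulling that ODE back. Each instruction then acts on the data as the monodromy along a loop. Approximation moves the loop but not its homotopy class, so the instruction remains exact. In dimension three, there is room for only one complex number of data. We store two stacks in its real and imaginary parts, and read them with saddles whose separatrices are kept exactly in place.

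Some ingredients are borrowed. Routing the branches of a program through disjoint tubes goes back to Moore [17]. Our switches are in the spirit of conservative logic [12], and recording a history to make a computation injective is due to Bennett [2]. Monodromy also appears as a memory in Liu's discrete-time calculus [16], where branches of the logarithm store integers.

Section 2 defines the model and simulates ODEs by Turing machines. Section 3 goes in the other direction. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 lists what remains open.

**Some basic concepts.** Turing machines are deterministic, and space includes the input. We take the time and space of a computation to be at least $1$. A real number is *feasible* if one algorithm approximates it within $2^{-m}$ in time $m^{O(1)}$ and space $O(m)$. Feasible numbers form a ring. All our polynomial vector fields have feasible coefficients. Those we construct use only rationals and the real and imaginary parts of three explicit constants, given in (1).

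## 2 Polynomial ODEs and associated complexity issues

### 2.1 Deciding a language

We use the radix-4 encoding of [4]. For a finite word $W$ over $\{1,3\}$, let $\gamma(W)=\sum_{n\ge1}W_n4^{-n}$. For a binary word $w$, let $\langle w\rangle$ be obtained by replacing $0$ by $11$ and $1$ by $13$. Put
$$\psi(w)=\gamma(\langle w\rangle\,3111).$$

**Definition 1.** Fix a polynomial vector field $X$ on $\mathbb R^d$ and a radius $\rho$. A *$\delta$-trajectory from $x_0$* is an absolutely continuous curve, continued as long as possible, such that
$$|x(0)-x_0|\le\delta,\qquad |x'(\tau)-X(x(\tau))|\le\delta\quad\text{for almost all }\tau.$$
It is *on input $w$* if $x_0=(\psi(w),0,\dots,0)$. It *accepts* at time $\tau$ if its last coordinate satisfies $x_d(\tau)=3$, and if $x_d>-2$ and $|x|\le\rho$ throughout $[0,\tau]$. It *rejects* if the same holds with $-x_d$ in place of $x_d$.

The ODE *decides $L$ in time $T(n)$ with precision $S(n)$* if every $2^{-S(|w|)}$-trajectory on input $w$ accepts by time $T(|w|)$ when $w\in L$, and rejects by that time otherwise.

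**NB 1.** Speed is bounded on the ball, so the length of the curve is $O(T)$. No cost can be hidden in a change of time variable.

### 2.2 Solving ODEs in polynomial time and linear space

With $m$ bits of precision, Euler's method uses space $O(m)$ but exponential time. High-order Taylor methods [19] use polynomial time, but store many coefficients of $m$ bits each. We avoid storing them by using Chinese remainders, a standard device in small-space arithmetic [11].

**Theorem 3.** *Suppose a polynomial ODE decides $L$ in time $T(n)$ with precision $m(n)\ge n$. Given $w$ and $m=m(|w|)$, a Turing machine decides whether $w\in L$ in time $(Tm)^{O(1)}$ and space $O(m)$. The space bound does not depend on $T$.*

*Proof.* We may assume that $m$ is large. Let $\delta=2^{-m}$. Round the coefficients to $O(m)$ bits, obtaining a field $\widehat X$ within $\delta/4$ of $X$ on the ball of radius $\rho+2$. Let $\varphi$ be its flow. For $|x|\le\rho+1$, the function $\tau\mapsto\varphi_\tau(x)$ is holomorphic and uniformly bounded on a complex disc of fixed radius.

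Take a power of two $h\in[\frac1{2m},\frac1m]$, and let $r=\lceil4m/\log_2m\rceil$. By Cauchy's estimates, the Taylor polynomial $V(x)=\sum_{j\le r}a_jh^j$ is within $\delta h/20$ of $\varphi_h(x)$.

*One step.* We claim that, for $x$ dyadic with $O(m)$ bits, $V(x)$ can be computed within $\delta h/20$ in time $m^{O(1)}$ and space $O(m)$.

Each coordinate of $j!\,a_j$ is an integer polynomial of degree $O(j)$ in $x$ and the coefficients of $\widehat X$. So there is $D=r!\,2^b$, with $b=O(m^2)$, such that each coordinate $Z$ of $D\,V(x)$ is an integer. Moreover, $|Z|\le CD$ for a constant $C$.

Let $P$ be a product of the first primes larger than $r$, chosen so that $4CD\le P\le m^{O(1)}D$. By Chebyshev's bounds, these primes are $O(m^2)$. For each such prime $p$, we compute $Z\bmod p$ by running, in $\mathbb F_p$, the recurrence
$$(j+1)a_{j+1}=[\tau^j]\;\widehat X\Big(\sum_{l\le j}a_l\tau^l\Big).$$
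This stores $O(r)$ residues, that is, $O(m)$ bits. Now
$$\frac ZP\equiv\sum_{p\mid P}\frac{Z\,(P/p)^{-1}\bmod p}{p}\pmod 1,\qquad\Big|\frac ZP\Big|\le\frac14 .$$
Adding the terms one at a time gives $Z/P$ to $O(m)$ bits. The number $P/D$ is computed in floating point with $O(m)$ bits, which also serves to choose $P$. Their product is the required coordinate of $V(x)$. This proves the claim.

*All steps.* Starting from the input point, compute points $x^{(n)}$ with $O(m)$ bits such that $\Delta_n=x^{(n+1)}-\varphi_h(x^{(n)})$ has norm at most $\delta h/10$. Only the current point is stored. The arcs
$$\tau\mapsto\varphi_\tau(x^{(n)})+(\tau/h)\Delta_n,\qquad 0\le\tau\le h,$$
form the beginning of a $\delta$-trajectory. Every continuation of it gives the correct answer by time $T$, and stays in the ball until then. Each arc has length less than $1/2$. We therefore stop at the first point whose last coordinate has absolute value at least $5/2$, and answer by the sign of that coordinate. This takes $O(Tm)$ steps. ∎

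## 3 Simulating Turing machines: the constructions

### 3.1 Preliminary: a linear ODE with prescribed monodromy

Let $\mu=i\sqrt2$. Since $\mu^2=-2$, the maps $y\mapsto\mu y$ and $y\mapsto y+1$ generate the group
$$G=\{\,y\mapsto\mu^ny+b\ :\ n\in\mathbb Z,\ b\in\mathbb Z[\tfrac12]+\mu\mathbb Z[\tfrac12]\,\}.$$
Define
$$\alpha=\frac14-i\,\frac{\ln2}{4\pi},\qquad\beta=\frac{2^\alpha}{2\pi i},\qquad\kappa=\beta\sum_{n\ge1}\frac{2^{-n}}{\alpha-n}.\tag{1}$$
Their real and imaginary parts are feasible, as one sees by summing the usual series term by term. Consider
$$\frac{dy}{dz}=\frac{\alpha(y+\kappa)}{z}+\frac{\beta}{z-2},\qquad z\in\mathbb C\setminus\{0,2\}.\tag{2}$$
Continuing solutions along a path in $z$ gives an affine bijection between the values of $y$ at its two ends. We call it *transport*, and extend it by $\infty\mapsto\infty$. It depends only on the homotopy class of the path.

**Lemma 1.** *Every element of $G$ is the transport along a loop based at $z=1$.*

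*Proof.* For $|z|<2$, the solutions satisfy
$$y(z)+\kappa=y(1)\,z^\alpha+\beta\sum_{n\ge1}\frac{(z/2)^n}{\alpha-n}.$$
So the circle $|z|=1$ multiplies $y(1)$ by $e^{2\pi i\alpha}=\mu$. For $\operatorname{Re}z>0$, they satisfy
$$y(z)+\kappa=z^\alpha\Big(y(1)+\kappa+\beta\int_1^z\frac{\zeta^{-\alpha}\,d\zeta}{\zeta-2}\Big).$$
So the circle $|z-2|=1$ adds $2\pi i\beta2^{-\alpha}=1$. ∎

With $y=u/v$, equation (2) becomes $\omega=0$, where
$$\omega=z(z-2)(v\,du-u\,dv)-v\big((z-2)\alpha(u+\kappa v)+z\beta v\big)\,dz.$$
This polynomial 1-form does not vanish where $z\ne0,2$ and $(u,v)\ne(0,0)$. Transporting $u/v$ from $z$ to $1$ gives a *local first integral* $J(z,u,v)$, a holomorphic submersion to the Riemann sphere. In any chart of the sphere, $\omega$ equals $dJ$ times a nowhere vanishing holomorphic function.

### 3.2 Switching networks

**Definition 2.** A *network with $k$ registers* consists of a source and finitely many switches and wires. It acts on values $y\in\mathbb C^k$.

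- A *switch* has an index $j\le k$, two input ports $\pm$ and two output ports $\pm$. A value entering by port $\sigma$ leaves, unchanged, by port $\sigma\cdot\operatorname{sign}(\operatorname{Re}y_j)$.
- A *wire* starts at an output port or at the source. It either ends at an input port, or is a terminal wire, marked accepting or rejecting. The source has one wire, and each port has at most one.
- Each wire $e$ has a label $g_e\in G^k$, acting coordinatewise. No linear part of a label is a negative real number. Terminal wires are labelled by the identity.

An *$\varepsilon$-run from $a\in[0,1]$* is a maximal sequence $(e_n,y^{(n)})$ with the following properties. The wire $e_0$ is the source wire, and $|y^{(0)}-(a,0,\dots,0)|\le\varepsilon$. The wire $e_{n+1}$ is the one by which $g_{e_n}(y^{(n)})$ leaves the switch at the end of $e_n$. Finally,
$$|y^{(n+1)}-g_{e_n}(y^{(n)})|\le\varepsilon.$$
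The run is *exact* if $\varepsilon=0$.

Step $n$ is *$Y$-safe* if two conditions hold:

- All coordinates of $y^{(n)}$ and $g_{e_n}(y^{(n)})$ have modulus at most $Y$ and imaginary part at least $-1$.
- If $e_n$ ends at a switch of index $j$, the $j$th coordinate of $g_{e_n}(y^{(n)})$ has real part at least $1/64$ in absolute value.

A switch can serve as a *split*, by using only input $+$. It can also serve as a *merge* of two branches on which $\operatorname{Re}y_j$ has opposite signs. Each branch enters by the port of its own sign, and both leave by output $+$.

### 3.3 Simulating a network by a polynomial ODE

**Theorem 4.** *For every network with $k$ registers, there are a constant $C$ and a polynomial vector field $X$ on $\mathbb R^d$, $d=2k+1$, leaving a ball invariant, with the following property.*

*Let $0<\varepsilon\le1$, $Y\ge2$ and $\delta\le\varepsilon Y^{-4}/C$. Suppose that all $\varepsilon$-runs from $a$ begin with the same wires $e_0,\dots,e_N$, and that these steps are $Y$-safe. Consider any $\delta$-trajectory from $(a,0,\dots,0)$.*

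- *If $e_N$ is terminal, it gives the corresponding answer by time $C(N+1)\log Y$.*
- *Otherwise, it stays in the ball and in the slab $|x_d|<2$ at least until time $N/C$.*

*Proof.* Write $x=(s,p,q)$ with $s\in\mathbb R^{d-2}$. Given a smooth map $\Phi=(z_l,u_l,v_l)_{l\le k}$ from an open subset of $\mathbb R^d$ to $\mathbb C^{3k}$, let $\eta_l$ be the pull-back of $\omega$ by $(z_l,u_l,v_l)$. Define a vector field $X_\Phi$ by
$$\iota_{X_\Phi}\mathrm{vol}=\pm(\rho^2-|x|^2)\bigwedge_{l=1}^k\big(\operatorname{Re}\eta_l\wedge\operatorname{Im}\eta_l\big).\tag{3}$$
The sign is fixed in Step 1. The integer $\rho$ is large enough for the whole construction to lie inside the ball of radius $\rho$. If $\Phi$ is polynomial, then $X_\Phi$ is polynomial and leaves this ball invariant.

Suppose $H_l=J_l(z_l,u_l,v_l)$, where the $J_l$ are local first integrals read in a chart. Inside the ball, the right-hand side of (3) is then a positive multiple of
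$$\pm\bigwedge_l d\operatorname{Re}H_l\wedge d\operatorname{Im}H_l.\tag{4}$$
So **the $H_l$ are exactly conserved by $X_\Phi$, whatever $\Phi$ is**. We build a smooth map $\Phi_0$, with field $X_0$, and then replace it by a polynomial.

*Step 1: a cube for each switch.* We use the chart $\xi=1/(y+3i)$. It maps
$$\Pi=\{\operatorname{Im}y\ge-1\}\cup\{\infty\}$$
into $\{|\xi|\le1/2\}$, and $\operatorname{Re}\xi=\operatorname{Re}y/|y+3i|^2$.

Let $L_j=\{p=4j,\ q=0\}$ for $0\le j\le k$. Give each switch of index $j$ a translate of $[-1,1]^d$ centred on $L_j$, with all these cubes disjoint. In coordinates centred at the cube, put $\xi_j=pq+is_1$, and let the other $\xi_l$ be $s_2+is_3$, $s_4+is_5$, and so on. Near the cube, define $\Phi_0$ by
$$z_l=1,\qquad(u_l,v_l)=(i+3\xi_l,\ i\xi_l).$$
Then $u_l/v_l$ is the point with coordinate $\xi_l$.

By (4), $X_0$ is a nowhere zero multiple of $p\,\partial_p-q\,\partial_q$, with the same sign in all cubes. Choose the sign in (3) to make the multiple positive. The face $q=\sigma$ represents input port $\sigma$, and the face $p=\sigma$ represents output port $\sigma$. Each of these faces is parametrised by $(\xi_1,\dots,\xi_k)$. Since $pq$ is conserved, the flow acts as the switch does.

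The source is represented by the part of the hyperplane $q=0$ where all $|y_l|<3$. Here $y_1=s_1+ip$, and $y_l=s_{2l-2}+is_{2l-1}$ for $l\ge2$. Near it, we set $(z_l,u_l,v_l)=(1,y_l,1)$.

*Step 2: a tube for each wire.* Let $D_e=\{y\in\Pi^k:g_e(y)\in\Pi^k\}$. No linear part of $g_e$ is negative, so each factor of $D_e$ is a half-plane or a sector, together with $\infty$. For the source wire, we also intersect each factor with $\{|y_l|\le2\}$, obtaining a compact convex set.

In both cases, $D_e$ lies in the interior of a smooth closed $2k$-ball $K_e$ such that $K_e$ and $g_e(K_e)$ lie in $\{|\xi_l|<3/4\text{ for all }l\}$. For the source wire, we also require $|y_l|<3$ on $K_e$.

Embed a tube $K_e\times[0,1]$, with coordinates $(y,t)$, so that:

- $(y,0)$ is the point $y$ of the port where $e$ starts;
- $(y,1)$ is the point $g_e(y)$ of the port where $e$ ends, if there is one;
- near the ports, $\partial_t$ is a positive multiple of $X_0$.

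By (4), the complex orientation of each port and the direction of $X_0$ always induce the same orientation of $\mathbb R^d$. Since $g_e$ is holomorphic, we are attaching orientable 1-handles. Any two orientation-preserving embeddings of a ball in a connected oriented manifold of the same dimension are isotopic [15, Ch. 8, Thm. 3.1]. So we may shrink the ends in thin collars and join them along an arc.

As $d\ge3$ and the $L_j$ have codimension two, the tubes can be chosen pairwise disjoint, meeting the cubes only at their ends. They can also avoid all the $L_j$, except that the source end meets $L_0$. We keep nonterminal tubes in $|q|<2$. An accepting tube stays in $q>-2$ and ends in $q>3$. Rejecting tubes are placed symmetrically.

By Lemma 1, choose smooth loops $\Gamma_l$, constant near their ends, whose transports are the components of $g_e$. On the tube, let $z_l=\Gamma_l(t)$, and let $u_l/v_l$ be the transport of $y_l$ along $\Gamma_l|_{[0,t]}$. This agrees with Step 1 near the ports. The tube is contractible, so a nonzero lift $(u_l,v_l)$ exists on it. Two lifts differ by a factor $e^\phi$, so cutting off $\phi$ makes the lift agree with Step 1 as well.

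Thus $\Phi_0$ is smooth near the compact union $\Omega$ of the cubes and tubes. On a tube, the $y_l$ are first integrals. By (4), $X_0$ is a nowhere zero multiple of $\partial_t$ there, and hence a positive one.

*Step 3: polynomial approximation.* Take a rational polynomial $h(p)$ with $h(0)=1$ and double zeros at $4,8,\dots,4k$. Let $\Lambda$ be the polynomial map with
$$z_l=v_l=1,\qquad u_1=h(p)s_1,\qquad u_l=h(p)(s_{2l-2}+is_{2l-1})\quad(l\ge2).$$
Consider two conditions on $\Phi$:

- **(a)** $\Phi=\Lambda$ on $L_0$.
- **(b)** For each $j\ge1$, the functions $z_j-1$, $\operatorname{Re}u_j$ and $\operatorname{Im}v_j$ vanish on $L_j$, together with their first derivatives.

The map $\Lambda$ satisfies both. So does $\Phi_0$ near $\Omega$, since $\operatorname{Re}u_j=3pq$ and $\operatorname{Im}v_j=pq$ in a cube of index $j$.

Let $\chi$ be a cut-off equal to $1$ near $\Omega$, with support close to $\Omega$. Then $\Lambda+\chi(\Phi_0-\Lambda)$ satisfies (a) and (b) globally. Approximate $\chi(\Phi_0-\Lambda)$ by rational polynomials, in the $C^4$ norm on a large cube. The values and first derivatives that should vanish on the $L_j$ become $C^3$-small polynomials in $s$. Subtract their Hermite interpolant in $(p,q)$ at the points $(4j,0)$, and add $\Lambda$ back.

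This gives a rational polynomial map $\Phi$ that satisfies (a) and (b) and is as $C^3$-close to $\Phi_0$ near $\Omega$ as we wish. Fix a close enough $\Phi$, and put $X=X_\Phi$. Below, constants depend only on the network and on $\Phi$. The constant in the hypothesis on $\delta$ is chosen last.

*Step 4: crossing a tube.* At a point of the tube, transport $u_l/v_l$ along the segment from $z_l$ to $\Gamma_l(t)$, and then back along $\Gamma_l$ to $1$. Call the result $I_l$. By homotopy invariance, $I_l$ is locally a first integral composed with $\Phi$. Hence $X$ conserves $I=(I_l)$ exactly. Along a $\delta$-trajectory, $I$ varies at rate $O(\delta)$ in the chart $\xi$.

Moreover, $I$ is uniformly close to the tube coordinate $y$, and $X$ is close to $X_0$. So a $\delta$-trajectory entering with $I\in D_e$ cannot leave through the side of the tube. It crosses the tube in a time bounded above and below by positive constants.

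On a cube, define $H_l$ by transporting $u_l/v_l$ along the segment from $z_l$ to $1$, and reading the result in the chart $\xi$. Then $H=\xi(I)$ at the start of an outgoing tube, and $H=\xi(g_e(I))$ at the end of an incoming one. Both identities are exact.

*Step 5: crossing a cube.* Let the switch have index $j$, and let $F=\operatorname{Re}H_j$. This is a smooth function of $(z_j,u_j,v_j)$. It vanishes when $z_j=1$ and $\operatorname{Re}u_j=\operatorname{Im}v_j=0$, since $u_j/v_j$ is then imaginary or infinite. By (b), $F$ and $dF$ vanish on $p=q=0$.

Also, $F$ is $C^3$-close to $pq$. Taylor's formula therefore gives
$$F=A_1p^2+A_2pq+A_3q^2,$$
where $(A_1,A_2,A_3)$ is $C^1$-close to $(0,1,0)$. Put
$$\nu=\tfrac12\Big(A_2+\sqrt{A_2^2-4A_1A_3}\Big),\qquad\tilde p=p+\frac{A_3}{\nu}\,q,\qquad\tilde q=A_1p+\nu q.$$
Then $F=\tilde p\tilde q$, and $(\tilde p,\tilde q)$ is $C^1$-close to $(p,q)$. Substituting $dF=\tilde p\,d\tilde q+\tilde q\,d\tilde p$ in (4) gives
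$$d\tilde p(X)=f\tilde p,$$
where $f$ is at least some constant $c>0$ on the cube.

Let $0<\theta\le1/100$, and let $\delta$ be at most a small constant times $\theta^2$. Suppose a $\delta$-trajectory enters by the face $q=\sigma$, with $|F|\ge\theta$ and all $|H_l|\le0.6$. During a time $O(\log(1/\theta))$ in the cube, $H$ changes by $O(\delta/\theta)$, which is at most $\theta/2$. So $|F|\ge\theta/2$ and $|\tilde p|\ge\theta/4$ during this time. Consequently,
$$\frac{d}{d\tau}\log|\tilde p|\ \ge\ c-O(\delta/\theta)\ \ge\ c/2 .$$
The trajectory therefore leaves the cube within time $O(\log(1/\theta))$.

It cannot leave by a face $q=\pm1$, where $X$ points strictly inwards. It cannot leave by a face $s_l=\pm1$, because $s_l$ is close to a real component of $H$, which is almost constant. So it leaves by a face $p=\pm1$. The sign of $\tilde p$ has not changed, and at entry it was $\sigma\cdot\operatorname{sign}F$. The exit is therefore the port prescribed by the switch.

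*Step 6: following the run.* By (a), $I=(a,0,\dots,0)$ exactly at the point $(a,0,\dots,0)$. Extend the source tube slightly backwards, and let $y^{(0)}$ be the value of $I$ at $x(0)$. It is within $O(\delta)$ of $(a,0,\dots,0)$.

Suppose the trajectory enters the tube of $e_n$ with $I=y^{(n)}$, and that the values obtained so far begin an $\varepsilon$-run. Safety gives $y^{(n)}\in D_{e_n}$. By Step 4, the trajectory crosses the tube.

If $n<N$, it reaches a cube with $H$ within $O(\delta)$ of $\xi(g_{e_n}(y^{(n)}))$. By safety, $F$ has the sign prescribed by the run, and
$$|F|\ge\theta:=\frac1{128(Y+3)^2}.$$
By Step 5, the trajectory leaves by the port of $e_{n+1}$ after a time $O(\log Y)$. Define $y^{(n+1)}$ by $\xi(y^{(n+1)})=H$ at the exit. The error in the chart $\xi$ is $O(\delta Y^2)$, so
$$|y^{(n+1)}-g_{e_n}(y^{(n)})|=O(\delta Y^4)\le\varepsilon.$$
This extends the $\varepsilon$-run. By safety, $y^{(n+1)}\in D_{e_{n+1}}$, so the exit point belongs to the next tube. The theorem follows by induction and from the position of the tubes. ∎

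### 3.4 Encoding of Turing machine configurations

A *stack network* acts on stacks $W_j$ over $\{1,3\}$, written with the top first. It has two kinds of nodes:

- A *pop node* has one input and two outputs. It removes the top digit of a given stack and leaves by the corresponding output.
- A *push node* has two inputs and one output. It pushes the digit corresponding to the input used.

Wires join outputs to inputs, with at most one wire per port. There is a source, and there are terminal wires. In particular, two branches can merge only by pushing different digits.

We encode larger alphabets by a prefix code, with $0\mapsto11$, $1\mapsto13$ and a bottom marker $\#\mapsto31$. All other symbols receive codewords of one common length, starting with $33$. A tree of pop nodes then pops one symbol, and has one output per symbol. The reversed tree pushes one symbol, and has one input per symbol.

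Initially, $W_1=\langle w\rangle3111$ and all other stacks are $11$. The bottom digits $11$ are never popped, so every stack satisfies
$$\gamma(W_j)\in[\tfrac5{16},\tfrac12]\cup[\tfrac{13}{16},1].\tag{5}$$

**Lemma 2.** *For every one-tape machine $M$, there is a network with two stacks that gives the same answer as $M$, and runs forever if $M$ does. Its run consists of passes, and $T$ steps of $M$ take $O(T)$ passes. As long as $M$ has used space at most $S$, each pass visits $O(S)$ nodes. During pass number $P$, both stacks have length $cP+O(S)$, for a constant $c\ge1$.*

*Proof.* We may assume that the head starts just left of the input and moves at every step. The tape is a word of letters containing one *head symbol* $h=(\mathsf q,a)$, which gives the state and the scanned letter. At the start of a pass, the tape lies on one stack $j$, above a marker $\#$. The pass moves it to the other stack $j'$. Successive passes thus read the tape in opposite directions.

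A *copy loop* is a push tree on $j'$ followed by a pop tree on $j$, with the output of the pop tree for each letter wired back to the input of the push tree for that letter. The ports for $\#$ and for head symbols remain free. For each direction, take one main copy loop, and one further loop $C_h$ for each head symbol $h$.

A pass enters the main loop by the input $\#$, and leaves it on popping a head symbol $h$. There are three cases.

- If $h$ is halting, take the corresponding terminal wire.
- If the instruction for $h$ moves against the direction of the pass, enter $C_h$ by the input $h$.
- Otherwise, let the instruction write $a'$ and enter state $\mathsf q'$. Using fresh trees, push $a'$ on $j'$ and pop a symbol $b$ from $j$. If $b$ is a letter, enter $C_h$ by the input $(\mathsf q',b)$. If $b=\#$, push $(\mathsf q',\text{blank})$ on $j'$ and end the pass with *record* $h^+$.

When $C_h$ pops $\#$, end the pass with record $h$. Records are new symbols. All ways of ending a pass are merged by one push tree on $j$, which pushes the record. Its output starts the next pass.

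The source begins the first pass. It pushes $\#$ on stack 2 and enters a dedicated copy loop by the input $(\mathsf q_0,\text{blank})$. This pass ends with its own record.

No port is used twice. Of two consecutive later passes, at least one performs a step of $M$. Records are never popped, and each stack receives one every two passes. This gives the stated lengths. ∎

### 3.5 Working with one step: two stacks in one register

The group $G$ cannot rescale the real and imaginary parts separately. We therefore let each stack carry its own scale. The register holds
$$y=r_1+\mu r_2,\qquad r_j=4^{m_j}\gamma(W_j),\qquad m_j\in\mathbb Z,$$
and we arrange that $m_j=0$ at every node acting on stack $j$. Initially $m_1=m_2=0$, so the source wire first adds $\frac5{16}\mu$ to $\psi(w)$.

*Tests.* To compare $r_1$ with a dyadic number $c$, present $y-c$ to a switch. To compare $r_2$ with $c$, present
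$$\mu(y-c\mu)=-2(r_2-c)+\mu r_1.$$
In both cases, undo the map after the switch. The presented value has positive imaginary part. By (5), we can split or merge on each of the following conditions, with a margin of at least $1/32$:
$$m_j\le-1\iff r_j<\tfrac9{32},\qquad\qquad m_j\ge1\iff r_j>\tfrac98,$$
$$\text{the top digit of }W_j\text{ is }3\iff r_j>\tfrac58\qquad(\text{when }m_j=0).$$

*Nodes.* To pop stack $j$, split on its top digit $b$ and apply $y\mapsto4y-b\mu^{j-1}$. This keeps $m_j=0$ and increases the other exponent by one. To push $b$, apply the inverse map and then merge on the top digit.

*Changing stacks.* On a wire from a node on stack $j$ to a node on stack $j'\ne j$, we must pass from $m_j=0$ to $m_{j'}=0$. Split into three branches.

- If $m_{j'}\ge1$, repeat $y\mapsto y/4$ until $m_{j'}=0$. At the head of this loop, the entry has $m_j=0$ and the repetitions have $m_j\le-1$, so they can be merged.
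- If $m_{j'}\le-1$, repeat $y\mapsto4y$ until $m_{j'}=0$. The entry and the repetitions are merged on the condition $m_j\ge1$.
- If $m_{j'}=0$, do nothing.

The three branches end with $m_j\le-1$, $m_j\ge1$ and $m_j=0$ respectively. Two merges reunite them.

Composing the affine maps between consecutive switches gives a network with one register. Its labels lie in $G$ and have linear parts $4^n$ or $4^n\mu^{\pm1}$, as Definition 2 requires.

### 3.6 Working with all steps

**Theorem 5.** *For every one-tape machine $M$, there are a constant $C$ and a polynomial vector field on $\mathbb R^3$, leaving a ball invariant, with the following properties.*

1. *If $M$ halts on $w$ in time $T$ and space $S$, every $2^{-CS}$-trajectory on input $w$ gives the same answer by time $CTS^3$.*
2. *If $M$ does not halt on $w$, the exact solution stays in $|x_3|<2$ forever. If $M$ runs forever in space $S$, so does every $2^{-CS}$-trajectory.*

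*Proof.* Apply Section 3.5 to the network of Lemma 2. Consider a part of the exact run during which $M$ uses space at most $S$.

Let $E_j=m_j-|W_j|$. Every operation that multiplies $y$ by $4^{\pm1}$ changes both $E_1$ and $E_2$ by $\pm1$. So $E_1-E_2$ keeps its initial value, which is $O(S)$. By Lemma 2, $m_1-m_2=O(S)$. Since $0$ always lies between $m_1$ and $m_2$, both are $O(S)$.

It follows that all values have modulus $2^{O(S)}$, and that a pass uses $O(S^2)$ wires. During pass $P$, we also have
$$E_1=-cP+O(S).$$

Now take an $\varepsilon$-run, and suppose it has followed the same wires as the exact run so far. An error made at one step is later multiplied by the linear parts of the labels. Up to a factor $\sqrt2$, their product has modulus $4^{\Delta E_1}$, where $\Delta E_1$ is the change in $E_1$. An error made $r$ passes earlier is therefore multiplied by at most $2^{O(S)}4^{-r}$. At either end of any wire, the total error is at most
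$$\varepsilon\cdot O(S^2)\cdot2^{O(S)}\sum_{r\ge0}4^{-r}=2^{O(S)}\varepsilon.$$
Choose $\varepsilon=2^{-O(S)}$ so that this is at most $1/64$. The exact run has margins $1/32$ and nonnegative imaginary parts. By induction, every $\varepsilon$-run follows the same wires and is $Y$-safe, with $Y=2^{O(S)}$.

Apply Theorem 4 with $k=1$. For the first claim, take $N=O(TS^2)$ and note that $\log Y=O(S)$. For the second, let $N$ tend to infinity. For the exact solution, $S$ may grow with $N$, since $\delta=0$. ∎

**NB 2.** The error bound does not depend on the length of the computation. The records accumulating under the stacks push old errors towards ever less significant digits.

## 4 Proof of Theorem 1

$1\Rightarrow2$. Convert the machine to a one-tape machine, at a polynomial cost in time and a constant factor in space. Theorem 5 gives an ODE in $\mathbb R^3$ with time $T^{O(1)}S^3=T^{O(1)}$ and precision $O(S)$.

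$2\Rightarrow3$ is immediate.

$3\Rightarrow1$. Compute a large enough multiple $m$ of $S(|w|)$, and apply Theorem 3. ∎

*Proof of Corollary 1.* The statement on $\mathbf{PTIME}$ is Theorem 1 with polynomial $T$ and $S$. The statements on space follow from Theorems 3 and 5, because neither the space bound in the first nor the precision in the second depends on time.

For the second item, apply Theorem 5 to a one-tape universal machine with polynomial overhead. A computation of polynomial length is reduced to an instance with polynomial $\tau$. A computation of exponential length is reduced to an instance in which $\tau$ has polynomially many bits. Both reductions use logarithmic space. ∎

## 5 Proof of Theorem 2

Represent each of the $\ell$ tapes by two stacks, each with a bottom marker. Then $M$ is a finite flowchart of pushes and pops, using $O(1)$ operations per step. Add a history stack. Wherever several edges of the flowchart meet, merge them by a push tree on the history stack. This gives a stack network with $k=2\ell+1$ stacks that visits $O(T)$ nodes.

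Give each stack its own register, $y_j=\gamma(W_j)$. The source wire first adds $5/16$ to every register except the first. To pop, split on $y_j>5/8$ and apply $y_j\mapsto4y_j-b$, where $b$ is the digit read. To push, apply the inverse map and merge on the same condition. No change of scale is needed. In the exact run, all values are real and bounded by $1$ in absolute value, and all margins are at least $1/8$.

An error in register $j$, made when its stack has length $n_1$, has been multiplied by $4^{n_1-n_2}$ when the stack has length $n_2$. This factor is $2^{O(S)}$ for a tape stack. It is at most $1$ for the history stack, which never shrinks. The total error of an $\varepsilon$-run is therefore at most $\varepsilon\,O(T)\,2^{O(S)}$.

A halting computation has $T\le2^{O(S)}$. So for some $\varepsilon=2^{-O(S)}$, all $\varepsilon$-runs follow the exact run and are $2$-safe. Theorem 4, with $Y=2$ and $N=O(T)$, gives time $O(T)$ and precision $O(S)$ in dimension $2k+1=4\ell+3$. ∎

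## 6 Conclusion

For polynomial ODEs on a compact domain, the time variable measures time and precision measures space, and one system achieves both bounds together. This holds already with three variables. With seven, a one-tape machine is simulated in real time, so the counterexamples to Moore's conjecture need no slowdown.

Several questions remain.

- We do not know whether constant slowdown is possible for polynomial vector fields in dimension three. Our factor $S^3$ comes from sweeping the tape, changing scale and passing near saddles.
- We have proved no lower bound for planar systems.
- Our coefficients involve the constants (1). Rational coefficients, with the same input encoding and dimension, would be preferable.
- One vector field suffices for a universal machine, but its degree comes from the Weierstrass theorem, and we have not estimated it. The least degree of an efficient universal flow in $\mathbb R^3$ is left open.
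- Space below $n$ requires another way of presenting the input, since the initial point itself carries $n$ bits.
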